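\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\vspace{1ex}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
 {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\Der}{\mathop{\rm Der}\nolimits}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\st}{\tilde{\sigma}}

\title{Vector fields, automorphisms of prime order\\
 and the lifting problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
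  By a theorem of Sekiguchi, Oort and Suwa, an automorphism of order $p$ of a
  smooth curve germ in characteristic $p$ lifts to characteristic zero. We show
  that for surface germs the answer depends on $p$. For $p=2$ every involution
  lifts, whatever its fixed locus. For every $p\geq 19$ we construct an
  automorphism of order $p$, with an isolated fixed point, which does not lift,
  however ramified the base ring. This gives such examples in every dimension
  $n\geq 2$.
\end{abstract}

\section{Introduction}

\subsection{Automorphisms of order $p$}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a
$k$-automorphism $\sigma$ of order $p$ of $k[[x_1,\ldots,x_n]]$. A {\em lift}
of $\sigma$ is an $R$-automorphism of order $p$ of $R[[x_1,\ldots,x_n]]$ which
reduces to $\sigma$. Here $R$ may be any complete discrete valuation ring of
characteristic zero with residue field $k$. The subject of this paper is the
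question
\begin{center}
  Does every automorphism of order $p$ have a lift?
\end{center}

For $n=1$ the answer is yes, by the theorem of Sekiguchi, Oort and Suwa
\cite{SOS}. Their result was extended to order $p^2$ by Green and Matignon
\cite{GM98}, and to all cyclic groups by Obus and Wewers \cite{OW} and Pop
\cite{Pop}, who thereby proved Oort's conjecture. A recent preprint of Hayashi
\cite{Hayashi} treats the dihedral groups of order $2p^m$, for $p$ odd.

Much less is known for $n\geq 2$, even about the automorphisms themselves.
Artin \cite{Artin} found a normal form for $p=n=2$, assuming that the fixed
point is isolated. For odd $p$, special classes with an isolated fixed point
have been described by Peskin \cite{Peskin} and by Lorenzini and Schr\"oer
\cite{LS}. We know of no published answer to the question above for any pair
$(p,n)$ with $n\geq 2$.

\subsection{Lifts and obstructions in dimension two}

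We prove the following two results.
\begin{itemize}
\item If $p=2$, then every involution of $k[[x,y]]$ has a lift
  (Theorem \ref{invthm}).
\item If $p\geq 19$ and $n\geq 2$, then $k[[x_1,\ldots,x_n]]$ has an
  automorphism of order $p$, with an isolated fixed point, which has no lift
  (Theorem \ref{nonliftthm}).
\end{itemize}
For the first result we give a normal form for involutions with arbitrary
fixed locus. Its six coefficients satisfy a single quadratic equation, and we
lift the solutions of this equation.

The difficulty in the second result is that nothing is known about a
hypothetical lift. Its fixed points may lie anywhere in the open bidisk, and
there are no subgroups whose fixed points could be compared. In dimension one,
Green and Matignon \cite{GM99} and Henrio \cite{Henrio} analyze an
automorphism of order $p$ by restricting it to closed subdisks. There it
degenerates to an action of $\alpha_p$ or $\mu_p$. The degeneration is
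measured by the valuation of $\sigma(z)-z$, the {\em depth} of Brewis and
Wewers \cite{BW}. We apply this technique to three families of bidisks at
once, which shrink towards the origin along three different lines. We stop at
the first radius where the depth on one of them ceases to grow at its initial
rate. At this radius we obtain three polynomial vector fields $\partial$ with
$\partial^p=c\partial$. A residue computation determines each of them up to
a few parameters, and a comparison of the three gives a contradiction.

The bound $p\geq 19$ comes from the prime factors of these residues. We do not
decide the question for $3\leq p\leq 17$, nor for $p=2$ and $n\geq 3$.


\section{A rigid vector field} \label{rigid}

This section concerns one explicit vector field $D$ in characteristic $p$ and
its perturbations by terms of lower degree. Its connection with automorphisms
will appear in Section \ref{bidisk}. Until the end of Section \ref{examples}
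we assume that $p\geq 19$.

\subsection{}

We grade the polynomial ring $k[x,u]$ by $\deg x=1$, $\deg u=4$, and let $D$
be the derivation of degree $4$ given by
\[
    Dx = x\,(u/3+x^4), \qquad Du=u^2.
\]
In the field $L:=k(x,u)$ we consider the elements
\[
    t:=-1/u, \qquad z:=-12x^4/u, \qquad I:=u\,(1-z)^3z^{-3}.
\]
They satisfy
\begin{equation} \label{Deq}
    Dt=1, \qquad Dz=uz(1-z)/3, \qquad DI=0, \qquad Dx=xu(4-z)/12.
\end{equation}
The derivation $D^p$ kills $t$ and $I$, and $L/k(t,I)$ is separable of degree
$12$. Hence $D^p=0$.

Let $F\subset L$ be the kernel of $D$. We write $f\sim f'$ if
$f\in F^\times f'$. A rational exponent with denominator prime to $p$ stands
for any integer congruent to it modulo $p$; up to $\sim$ the choice does not
matter. Comparing logarithmic derivatives in \eqref{Deq} we get
\begin{equation} \label{simeq}
     x\sim z\,(1-z)^{-3/4}, \qquad u\sim z^3(1-z)^{-3}.
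\end{equation}

\begin{lem} \label{reslem}
  Let $f\in L$ satisfy $D^{p-1}f=0$, and suppose that $f/Dz\sim\psi$ with
  $\psi\in k(z)$. Then all residues of $\psi\,{\rm d}z$ vanish.
\end{lem}

\proof We have $[L:F]=p$, since $F\neq L$ and $F$ contains $L^p$ and
$I\notin L^p$. Using the basis $1,t,\ldots,t^{p-1}$ of $L/F$ we see that the
kernel of $D^{p-1}$ is $D(L)$. Using the basis $1,z,\ldots,z^{p-1}$ we see
that $D(L)=\bigoplus_{j=0}^{p-2}F z^j Dz$. Write
$\psi=\sum_{j=0}^{p-1}\psi_jz^j$ with $\psi_j\in k(z^p)\subset F$. Then
$\psi_{p-1}=0$, so $\psi\,{\rm d}z$ is exact.
\Endproof

\subsection{Unfoldings}

\begin{defn} \label{unfdef}
  An {\em unfolding} of $D$ is a derivation $\partial$ of $k[x,u]$ of the form
  \[
     \partial x = x\,(a+u/3+x^4), \qquad \partial u = u^2+h(x)\,u+g(x),
  \]
  where $a\in k$, and where $h=\sum h_jx^j$ and $g=\sum g_jx^j$ satisfy
  \[
     \deg h\leq 3,\quad h_0=3a, \qquad \deg g\leq 7,\quad g_0=0.
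  \]
\end{defn}

\begin{prop} \label{rigidprop}
  Let $\partial$ be an unfolding of $D$ such that $\partial^p=c\,\partial$ for
  some $c\in k$. Then $\partial=D$ and $c=0$.
\end{prop}

\proof Write $\partial=D+\xi_1+\ldots+\xi_7$, with $\xi_i$ homogeneous of
degree $4-i$. Thus $\xi_4=ax\,\partial_x+(3au+g_4x^4)\,\partial_u$. For
$i\neq 4$ we have $\xi_i=\phi\,\partial_u$ with
\[
   \phi = h_{4-i}x^{4-i}u+g_{8-i}x^{8-i}
        = x^{-i}u^2z\,(\alpha+\beta z).
\]
Here $\alpha,\beta\in k$ depend on $i$, and $\alpha=0$ if $i>4$.

We go through $i=1,\ldots,7$ in turn, and show that $\xi_i=0$ for $i\neq 4$
and that $g_4=0$. The component of degree $4p-i$ of the operator $\partial^p$
is zero, because $4p-i>4$. It is the sum of all words of length $p$ in $D$ and
the $\xi_j$ whose indices add up to $i$. If such a word contains two of the
$\xi_j$, then one of them has $j<i$ and $j\leq 3$, and is already known to
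vanish. Therefore
\[
     \sum_{j=0}^{p-1} D^j\,\xi_i\,D^{p-1-j}=0.
\]
Applying this operator to $t$ and to $I$, we obtain
\begin{equation} \label{periodeq}
     D^{p-1}(\xi_it)=0, \qquad D^{p-1}(\xi_iI)=0.
\end{equation}

Suppose that $i\neq 4$. Then $\xi_it=\phi/u^2$ and $\xi_iz=-z\phi/u$, whence
$\xi_iI=I\,(\phi/u)(4-z)/(1-z)$. From \eqref{Deq} and \eqref{simeq} we get
\begin{align*}
   \xi_iI/Dz &\sim \psi_I:=z^{-i}(1-z)^{3i/4-2}(4-z)(\alpha+\beta z),\\
   \xi_it/Dz &\sim \psi_t:=z^{-i-3}(1-z)^{3i/4+2}(\alpha+\beta z).
\end{align*}
The residues at $z=0$ that we need are listed below. They involve only
binomial coefficients $\binom{e}{j}$ with $j\leq 5$, so they can be computed
from the binomial series with the rational exponents as written.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
  i & {\rm res}_0\,\psi_I\,{\rm d}z & {\rm res}_0\,\psi_t\,{\rm d}z\\ \hline
  1 & 4\alpha & \frac{77}{128}(4\beta-\alpha)\\
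  2 & \alpha+4\beta & \frac{35}{128}(\alpha-8\beta)\\
  3 & -\frac18(\alpha+16\beta) & \frac{663}{8192}(20\beta-\alpha)
\end{array}
\qquad\quad
\begin{array}{c|c}
  i & {\rm res}_0\,\psi_I\,{\rm d}z\\ \hline
  5 & -\frac{7}{16}\beta\\
  6 & \frac{5}{32}\beta\\
  7 & -\frac{39}{1024}\beta
\end{array}
\]
All entries vanish, by \eqref{periodeq} and Lemma \ref{reslem}. Since
$663=3\cdot 13\cdot 17$ and $p\geq 19$, this forces $\alpha=\beta=0$ in each
case.

For $i=4$ we have $\xi_4t=-3at+g_4x^4/u^2$, so $g_4D^{p-1}(x^4/u^2)=0$. Now
\[
     (x^4/u^2)/Dz\sim z^{-6}(1-z)^5,
\]
and the residue at $z=0$ is $-1$. Hence $g_4=0$.

We have shown that $\partial u=u(u+3a)$. Assume that $a\neq 0$. The
coefficient of $u$ in the equation $\partial^pu=c\,\partial u$ gives
$c=(3a)^{p-1}\neq 0$. Choose an integer $m>0$ with $3m\equiv 4\pmod p$. Then
$\partial(u^m/x^4)=-4u^m$. Applying $\partial^p=c\,\partial$ to $u^m/x^4$ we
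find
\[
     c\,u^m=\partial^{p-1}(u^m)\in\partial(k[u])\subset (u+3a)\,k[u],
\]
which is false. So $a=0$ and $\partial=D$. Finally, $c=0$ because $D^p=0$.
\Endproof


\section{Automorphisms of the bidisk} \label{bidisk}

\subsection{} \label{notation}

We consider the three linear forms
\[
     \ell_1:=y, \qquad \ell_2:=x, \qquad \ell_3:=-x-y,
\]
with indices taken modulo $3$. For each $i$ the pair
$(x_i,y_i):=(\ell_{i+1},\ell_i)$ is a system of coordinates. Let $P_i$ be the
vector with $x_i=1$, $y_i=0$; then $P_1+P_2+P_3=0$. The form
${\rm d}x_i\wedge{\rm d}y_i$ does not depend on $i$, and neither does
\[
     Q:=-\ell_1\ell_2\ell_3=x_iy_i(x_i+y_i).
\]
The {\em weight} of a monomial $x_i^ay_i^b$ is $a+2b$.

\begin{defn} \label{tripledef}
  An automorphism $\sigma$ of order $p$ of $k[[x,y]]$ is of {\em triple type}
  if, for $i=1,2,3$,
  \begin{align*}
    \sigma(x_i)-x_i &= \tfrac13x_i^3y_i+x_i^5+(\text{terms of weight $>5$}),\\
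    \sigma(y_i)-y_i &= \tfrac13x_i^2y_i^2-2x_i^4y_i
                        +(\text{terms of weight $>6$}).
  \end{align*}
\end{defn}

Such automorphisms will be constructed in Section \ref{examples}. The aim of
the present section is to show that they do not lift. So let $\sigma$ be of
triple type, and suppose that $\st$ is a lift of $\sigma$ over $R$. Let $\pi$
be a uniformizer of $R$, and normalize the valuation by $\val(p)=1$. We are
free to replace $R$ by a finite extension. We set
\[
     F_j:=\st(\ell_j)-\ell_j\in R[[x,y]],
\]
so that $F_1+F_2+F_3=0$.

\begin{lem} \label{normlem}
  After conjugating $\st$ by an affine substitution congruent to the identity
  modulo $\pi$, we may assume the following. In the expansion of $F_{i+1}$ in
  $x_i,y_i$, the coefficient of $x_i^4$ vanishes for $i=1,2,3$, and the
  coefficient of $x_i^3$ vanishes for $i=1,2$.
\end{lem}

\proof Let $\xi$ be the vector field whose components are polynomials of
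degree $\leq 1$ with indeterminate coefficients $s_1,\ldots,s_6$. Let
$\varphi$ be the automorphism $x\mapsto x+\xi x$, $y\mapsto y+\xi y$ of
$R[[s,x,y]]$. For $\varphi\st\varphi^{-1}$, the five coefficients in question
are elements of $R[[s]]$ with constant term in $\pi R$. By Hensel's lemma it
suffices to show that their linear parts modulo $\pi$ are independent.

The part of $\varphi\sigma\varphi^{-1}(x_i)$ which is linear in $s$ is
$\xi(\sigma(x_i)-x_i)-(\sigma-1)(\xi x_i)$. Modulo $(y_i,x_i^5)$ it equals
\[
     5x_i^4\cdot\xi x_i+(x_i^3/3+c_ix_i^4)\cdot\xi\ell_i,
\]
for some $c_i\in k$. The coefficient of $x_i^3$ is $(\xi\ell_i)(0)/3$. So the
two coefficients with $i=1,2$ vanish if and only if $\xi$ is linear. In that
case the coefficient of $x_i^4$ is $(\xi\ell_i)(P_i)/3$. It vanishes for all
$i$ if and only if $\xi$ preserves three distinct lines, i.e.\ is a scalar.
The common kernel of our five linear forms in six variables therefore has
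dimension one.
\Endproof

From now on $\st$ is normalized as in Lemma \ref{normlem}.

\subsection{The critical radius}

We call a coefficient {\em low} if it is the coefficient of a monomial
$x_i^ay_i^b$ in $F_{i+1}$ with $a+2b<5$, or in $F_i$ with $a+2b<6$. Its
{\em defect} is $5-a-2b$ in the first case and $6-a-2b$ in the second. There
are finitely many low coefficients, and all of them lie in $\pi R$.

\begin{defn} \label{radiusdef}
  The {\em critical radius} of $\st$ is the largest number
  $r\leq\frac{1}{4(p-1)}$ such that, for $i=1,2,3$, every low coefficient of
  defect $\delta$ has valuation $\geq\delta r$.
\end{defn}

Clearly $r$ is a positive rational number. Enlarging $R$, we choose $\tau\in R$
with $\val(\tau)=r$. Fix $i$ and put $x_i=\tau X$, $y_i=\tau^2Y$. The ring
$R\{X,Y\}$ of convergent power series contains $R[[x,y]]$ and corresponds to
the closed bidisk $\val(x_i)\geq r$, $\val(y_i)\geq 2r$. By the choice of $r$
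it contains $\tau^{-5}F_{i+1}$ and $\tau^{-6}F_i$. Hence $\st$ extends to an
automorphism of $R\{X,Y\}$ of the form $1+\tau^4\Delta$, with $\Delta$ an
$R$-linear endomorphism. The reduction of $\Delta$ is a derivation
$\partial_i$ of $k[X,Y]$, and
\begin{equation} \label{partialeq}
    \partial_iX=\overline{\tau^{-5}F_{i+1}}, \qquad
    \partial_iY=\overline{\tau^{-6}F_i}.
\end{equation}
A low coefficient of defect $\delta$ contributes to \eqref{partialeq} if and
only if its valuation is exactly $\delta r$.

\begin{lem} \label{closedlem}
  We have $\partial_i^p=c\,\partial_i$, where $c\in k$ is nonzero if and only
  if $r=\frac{1}{4(p-1)}$.
\end{lem}

\proof Dividing the relation $(1+\tau^4\Delta)^p-1=0$ by $\tau^{4p}$, we get
\[
    \Delta^p+\sum_{j=1}^{p-1}\binom{p}{j}\tau^{-4(p-j)}\Delta^j=0.
\]
The $j$th coefficient has valuation $1-4r(p-j)\geq 0$. Equality holds exactly
when $j=1$ and $r=\frac{1}{4(p-1)}$.
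\Endproof

\subsection{Comparison of the three bidisks}

Let $F_{j,e}$ denote the homogeneous part of $F_j$ of (ordinary) degree $e$.
The next lemma is where we use that the same radius works for all three lines.

\begin{lem} \label{complem}
  Let $e\leq 3$. Then $F_{j,e}$ is divisible by $\tau^{5-e}$, and the
  reduction $f_{j,e}\in k[x,y]$ of $\tau^{e-5}F_{j,e}$ is divisible by
  $\ell_j$.
\end{lem}

\proof The values $F_{i+1,e}(P_i)$ and $F_{i,e}(P_i)$ are low coefficients of
defect $5-e$ and $6-e$. Since $\sum_jF_j=0$, all values $F_{j,e}(P_i)$ are
divisible by $\tau^{5-e}$. If $e\geq 1$, so is the coefficient of
$x_j^{e-1}y_j$ in $F_j$. Suppose that $F_{j,e}$ is not divisible by
$\tau^{5-e}$. Divide it by a coefficient of least valuation and reduce. The
result is a nonzero form of degree $\leq 3$ divisible by $\ell_jQ$, which is
impossible. The last assertion holds because $F_{j,e}(P_j)$ is divisible by
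$\tau^{6-e}$.
\Endproof

\begin{prop} \label{shapeprop}
  For each $i$ we have
  \begin{align*}
    \partial_iX &= \tfrac13X^3Y+X^5+X\,A(X),\\
    \partial_iY &= \tfrac13X^2Y^2-2X^4Y+B(X)\,Y+C(X),
  \end{align*}
  with $A=a_{i,0}+a_{i,1}X+a_{i,2}X^2$, $B=\sum_{m=0}^3b_{i,m}X^m$ and
  $\deg C\leq 5$. Moreover, for $m=0,1,2$ there are forms
  $M_m,N_m\in k[x,y]$ of degree $m$ and $m-1$, independent of $i$ and with
  $N_0=0$, such that
  \begin{equation} \label{abeq}
     a_{i,m}=M_m(P_i)+N_m(P_i), \qquad b_{i,m}=M_m(P_i)-2N_m(P_i).
  \end{equation}
\end{prop}

\proof The low monomials of $F_{i+1}$ which involve $y_i$ are $y_i$, $x_iy_i$,
$x_i^2y_i$ and $y_i^2$. The low monomials of $F_i$ divisible by $y_i^2$ are
$y_i^2$ and $x_iy_i^2$. Each of these has degree $e\leq 3$ and defect $<5-e$.
By Lemma \ref{complem}, none of them contributes to \eqref{partialeq}. The
constant term of $\partial_iX$ is $f_{i+1,0}=0$, and its coefficient of $X^4$
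vanishes by Lemma \ref{normlem}. This proves the first assertion. It also shows
that
\[
    a_{i,m}=f_{i+1,m+1}(P_i), \qquad b_{i,m}=(f_{i,m+1}/\ell_i)(P_i),
    \qquad m=0,1,2.
\]

Since $\sum_jf_{j,m+1}=0$, there is a derivation $\eta$ of $k[x,y]$ with
$\eta\ell_j=f_{j,m+1}$ for all $j$. By Lemma \ref{complem} we have
$\eta Q=3M_mQ$ for a form $M_m$ of degree $m$. Then
$\eta-M_m(x\partial_x+y\partial_y)$ kills $Q$. The partial derivatives
$Q_x,Q_y$ are coprime, so
\[
    \eta=M_m\,(x\partial_x+y\partial_y)+N_m\,H, \qquad
    H:=Q_y\partial_x-Q_x\partial_y,
\]
with $N_m$ of degree $m-1$. By Section \ref{notation}, $H$ has the same
expression in all three coordinate systems: $Hx_i=x_i^2+2x_iy_i$ and
$Hy_i=-2x_iy_i-y_i^2$. This gives \eqref{abeq}.
\Endproof

\begin{thm} \label{obstrthm}
  An automorphism of triple type has no lift.
\end{thm}

\proof We keep the notation introduced above and derive a contradiction. Fix
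$i$, and set
\[
     u_0:=X^2Y, \qquad A_+:=A-a_{i,0}, \qquad u:=u_0+3A_+.
\]
Proposition \ref{shapeprop} gives $\partial_iu_0=u_0^2+(2A+B)u_0+X^2C$. It
follows that
\[
    \partial_iX=X\,(a_{i,0}+u/3+X^4), \qquad \partial_iu=u^2+h\,u+g,
\]
where
\begin{align*}
    h &= 2A+B+XA'-6A_+,\\
    g &= 9A_+^2-3A_+(2A+B)+X^2C+3XA'\,(a_{i,0}+X^4).
\end{align*}
We have $\deg h\leq 3$, $\deg g\leq 7$ and $g(0)=0$. By \eqref{abeq} we have
$b_{i,0}=a_{i,0}$, so $h(0)=3a_{i,0}$. Thus the restriction of $\partial_i$ to
$k[X,u]$ is an unfolding of $D$. By Lemma \ref{closedlem} and Proposition
\ref{rigidprop},
\[
     c=0, \qquad a_{i,0}=0, \qquad h=g=0.
\]
The coefficients of $X$ and $X^2$ in $h$ yield
\begin{equation} \label{releq}
     b_{i,1}=3a_{i,1}, \qquad b_{i,2}=2a_{i,2}, \qquad i=1,2,3.
\end{equation}

By \eqref{abeq}, the first equation says that $2M_1(P_i)=-5N_1$, where $M_1$
is linear and $N_1$ is constant. Summing over $i$ and using $\sum P_i=0$ we
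get $N_1=0$. Hence $M_1(P_i)=0$ and $a_{i,1}=0$ for all $i$.

The second equation in \eqref{releq} says that $M_2(P_i)=-4N_2(P_i)$, so
$a_{i,2}=-3N_2(P_i)$. We have $a_{1,2}=a_{2,2}=0$ by Lemma \ref{normlem}.
Since $N_2$ is linear, it vanishes, and so does $a_{3,2}$.

Therefore $A=0$ for each $i$, and then $h=g=0$ implies $B=C=0$. So no low
coefficient contributes to any of the $\partial_i$. On the other hand, $c=0$
means that $r<\frac{1}{4(p-1)}$. By the maximality of $r$, some low
coefficient of defect $\delta$ has valuation $\delta r$, and this coefficient
does contribute. This is the desired contradiction.
\Endproof


\section{Automorphisms which do not lift} \label{examples}

\subsection{Existence}

We construct an automorphism of triple type by patching local models along the
exceptional curve of the blow-up of the origin.

Let $\mathcal{K}$ be the completion of $k(x,y)$ with respect to the order of
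vanishing at the origin. An element of $\mathcal{K}$ is a series $\sum f_e$,
where $f_e$ is a homogeneous rational function of degree $e$, i.e.\ a rational
section of $\OO(e)$ on $\PP^1$. For $P\in\PP^1(k)$ let $\OO_P$ be the ring of
series $\sum_{e\geq 0}f_e$ with all $f_e$ regular at $P$. Then
$\bigcap_P\OO_P=k[[x,y]]$. We regard the vectors $P_i$ as points of $\PP^1$.
With $s_i:=y_i/x_i$ we have
\[
    \mathcal{K}=k(s_i)((x_i)), \qquad \OO_{P_i}=k[s_i]_{(s_i)}[[x_i]].
\]
The weight of Section \ref{notation} is the order with respect to the maximal
ideal $\mathfrak{m}_i=(x_i,s_i)$ of $\OO_{P_i}$.

Let $\Gamma$ be the group of continuous $k$-automorphisms $\gamma$ of
$\mathcal{K}$ such that $\gamma(x)-x$ and $\gamma(y)-y$ have order $\geq 2$.
These two series can be prescribed arbitrarily. They lie in $\OO_P$ if and
only if $\gamma$ belongs to the stabilizer $\Gamma_P\subset\Gamma$ of $\OO_P$.

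In this subsection fractional powers are given by the binomial series. We
define $\sigma_0\in\bigcap_P\Gamma_P$ by
\[
    \sigma_0(x):=x\,(1-Q)^{-1/3}, \qquad \sigma_0(y):=y\,(1-Q)^{-1/3}.
\]
Then $\sigma_0(Q)=Q/(1-Q)$, and $\sigma_0^j$ multiplies $x$ and $y$ by
$(1-jQ)^{-1/3}$. So $\sigma_0$ has order $p$.

\begin{lem} \label{modellem}
  For each $i$ there is an element $g_i\in\Gamma$ such that
  $\sigma_i:=g_i\sigma_0g_i^{-1}$ lies in $\Gamma_{P_i}$ and satisfies, in
  $\OO_{P_i}$, the two formulas of Definition \ref{tripledef} for the index
  $i$.
\end{lem}

\proof We write $x,y,s$ for $x_i,y_i,s_i$, so that $Q=x^3s(1+s)$. Define $g_i$
by
\[
    g_i(x):=x\,(1+12x^4/Q)^{-1/4}, \qquad g_i(Q):=Q.
\]
By Hensel's lemma in $k(s)[[x]]$, the second equation determines
$g_i(s)\equiv s\pmod x$. We have $g_i(x^{-4})=x^{-4}+12/Q$. Therefore
$\sigma_i$ multiplies this element by $(1-Q)^{4/3}$, and it sends $Q$ to
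$Q/(1-Q)$. This gives
\[
    \sigma_i(x^{-4})=x^{-4}(1-Q)^{4/3}+\psi, \qquad
    \psi:=12\,\frac{(1-Q)^{4/3}-(1-Q)}{Q}.
\]
As $\psi\in -4+Q\,k[[Q]]$, we obtain
\[
    \sigma_i(x)=x\,\big((1-Q)^{4/3}+x^4\psi\big)^{-1/4}
               =x\,(1+Q/3+x^4+\ldots).
\]
Here the dots stand for terms of degree $\geq 2$ in $Q$ and $x^4$. It follows
that $\sigma_i$ multiplies $s(1+s)=Q/x^3$ by $1-3x^4+\ldots$. Since $1+2s$ is
a unit of $\OO_{P_i}$, Hensel's lemma shows that $\sigma_i(s)$ lies in
$\OO_{P_i}$ and is congruent to $s(1-3x^4)$ modulo $\mathfrak{m}_i^6$. The
lemma follows, because $y=xs$ and $Q\equiv x^2y\pmod{\mathfrak{m}_i^5}$.
\Endproof

\begin{prop} \label{existprop}
  There exists an automorphism of triple type whose fixed locus is the origin.
\end{prop}

\proof Put $g_P:=g_i$ for $P=P_i$, and $g_P:=1$ for all other points. We claim
that there is $g\in\Gamma$ such that the elements $h_P:=g\,g_P^{-1}$ have the
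following properties:
\begin{itemize}
\item[(a)] $h_P\in\Gamma_P$ for all $P$;
\item[(b)] for $P=P_i$, the components of degree $2$ of $h_P(x)$ and $h_P(y)$
  vanish at $P$.
\end{itemize}
We start with $g=1$ and proceed degree by degree. Let $e\geq 2$, and suppose
that the conditions on $h_P(x)$ and $h_P(y)$ hold in degrees $<e$. Replace $g$
by $\gamma g$, where $\gamma(x)=x+f_1$, $\gamma(y)=y+f_2$, and $f_1,f_2$ are
homogeneous of degree $e$. This adds $f_1$ and $f_2$ to the components of
degree $e$ of $h_P(x)$ and $h_P(y)$, and leaves the lower components alone. We
thus need rational sections of $\OO(e)$ with prescribed polar parts, almost all
zero; for $e=2$ the sheaf is $\OO(2)(-P_1-P_2-P_3)$. They exist because
$H^1(\PP^1,\OO(m))=0$ for $m\geq -1$. The process converges, and the claim
follows.

Set $\sigma:=g\sigma_0g^{-1}$. It has order $p$. For every $P$ we have
$\sigma=h_P(g_P\sigma_0g_P^{-1})h_P^{-1}\in\Gamma_P$, so $\sigma$ is an
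automorphism of $k[[x,y]]$. By (b), $h_{P_i}$ fixes $x_i$ and $s_i$ modulo
$\mathfrak{m}_i^2$. It therefore acts trivially on the graded ring of
$\OO_{P_i}$. The operator $\sigma_i-1$ raises the weight by at least $4$. Hence
$\sigma-1=h_{P_i}(\sigma_i-1)h_{P_i}^{-1}$ does too, and induces the same map
of degree $4$ on the graded ring. By Lemma \ref{modellem}, $\sigma$ is of
triple type.

Suppose that $\sigma$ fixes a branch of a curve pointwise. Since $\sigma$ is
conjugate to $\sigma_0$ in $\Gamma$, the initial form of
$\sigma(\ell_j)-\ell_j$ is $Q\ell_j/3$. So the branch is tangent to a line
$\ell_i=0$, and on it ${\rm ord}(y_i)=\lambda\,{\rm ord}(x_i)$ with
$1<\lambda\leq\infty$. A monomial $x_i^ay_i^b$ of $\sigma(x_i)-x_i$ other than
$x_i^3y_i$ and $x_i^5$ has $a+b\geq 4$ and $a+2b>5$. Hence
$a+\lambda b>\min(3+\lambda,5)$. The two leading terms must therefore cancel,
which means that $y_i=-3x_i^2+\ldots$ on the branch. But then
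$\sigma(y_i)-y_i=9x_i^6+\ldots$ does not vanish on it.
\Endproof

\subsection{More variables}

Let $\sigma$ be an automorphism of order $p$ of $A:=k[[x_1,\ldots,x_n]]$. We
extend it to an automorphism $\sigma'$ of $A[[z]]$ by $\sigma'(z):=z/(1+z)$.
Then $\sigma'$ has order $p$, and its fixed point is isolated if that of
$\sigma$ is.

\begin{lem} \label{addlem}
  If $\sigma'$ has a lift, then so does $\sigma$.
\end{lem}

\proof Let $G$ be the group generated by $\sigma'$. Put $M:=zA[[z]]$ and
$N:=\prod_{g\in G}g(z)$. The conjugates $z/(1+jz)$ of $z$ form a basis of
$zk[[z]]/(z^{p+1})$, by Vandermonde's determinant. Hence
$M=\bigoplus_gg(z)A[[N]]$. So the $G$-module $\Der(A,M)$ of continuous
$k$-derivations is induced from the trivial subgroup, and
$H^1(G,\Der(A,M))=0$.

Let $G$ act on $B:=R[[x_1,\ldots,x_n,z]]$ through a lift of $\sigma'$. It
suffices to find lifts $\tilde{x}_i\in B$ of the $x_i$ such that
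$S:=R[[\tilde{x}_1,\ldots,\tilde{x}_n]]$ is $G$-stable. Suppose that $S$ is
stable modulo $\pi^m$; for $m=1$ this is automatic. We have $B=S\oplus zB$.
For $f\in S$ and $g\in G$ write
\[
     g(f)=f_g+\pi^mc_g(f), \qquad f_g\in S,\quad c_g(f)\in zB.
\]
Modulo $\pi$ we get maps $c_g:A\to M$ such that $c_g\,g^{-1}$ is a derivation
and $c_{gh}=c_g\,h+g\,c_h$. So $g\mapsto c_g\,g^{-1}$ is a cocycle, and there
is $\eta\in\Der(A,M)$ with $c_g=\eta g-g\eta$. Let $\iota:S\to B$ be the
homomorphism which adds to $\tilde{x}_i$ a lift of $\eta(x_i)$ multiplied by
$\pi^m$. Modulo $\pi^{m+1}$ we have
\[
     g(\iota f)\equiv f_g+\pi^m(c_g+g\eta)(f)
       \equiv f_g+\pi^m\eta(gf)\equiv\iota(f_g).
\]
Thus $\iota(S)$ is stable modulo $\pi^{m+1}$, and we pass to the limit.
\Endproof

\begin{thm} \label{nonliftthm}
  Let $p\geq 19$ and $n\geq 2$. There is an automorphism of order $p$ of
  $k[[x_1,\ldots,x_n]]$, with an isolated fixed point, which has no lift.
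\end{thm}

\proof For $n=2$ combine Proposition \ref{existprop} and Theorem
\ref{obstrthm}. The general case follows by induction from Lemma \ref{addlem}.
\Endproof

\begin{rem}
  Definition \ref{tripledef} only involves the terms of $\sigma$ of degree
  $\leq 6$. So every automorphism of order $p$ which agrees with our example
  modulo $(x,y)^7$ fails to lift as well.
\end{rem}


\section{Involutions} \label{involutions}

In this section $p=2$, and $\sigma$ is an involution of $A:=k[[x,y]]$. The
notation of the previous sections is no longer in force.

\subsection{A normal form}

Let $\mathfrak{m}$ be the maximal ideal of $A$. If $\sigma$ acts nontrivially
on $\mathfrak{m}/\mathfrak{m}^2$, then it interchanges two coordinates, and it
obviously lifts. We therefore assume that it acts trivially. Put
\[
    X:=x\,\sigma(x), \qquad Y:=y\,\sigma(y), \qquad C:=k[[X,Y]].
\]
The initial forms of $X,Y$ are $x^2,y^2$, so $A$ is a free $C$-module with
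basis $1,x,y,xy$. The ring of invariants $A^\sigma$ is a saturated submodule of
rank two which contains $1$. Since $C$ is factorial, we get
\[
    A^\sigma=C\oplus Cw, \qquad w=w_1x+w_2y+w_3xy,
\]
where $w_1,w_2,w_3\in C$ have no common factor. We set
\[
    S:=w_2+w_3x, \qquad T:=w_1+w_3y.
\]

\begin{prop} \label{normalprop}
  There are $h_1,h_2,h_3\in C$ with $w_1h_1+w_2h_2+w_3h_3=0$ and
  $h_2S,\,h_1T\in\mathfrak{m}$ such that
  \begin{equation} \label{normaleq}
    \sigma(x)=x-\frac{(h_3-h_2x-h_1y)\,S}{1-h_2S}, \qquad
    \sigma(y)=y-\frac{(h_3-h_2x-h_1y)\,T}{1-h_1T}.
  \end{equation}
\end{prop}

The signs are irrelevant here; they are chosen for later use.

\vspace{1ex}
\proof The traces $t_1:=x+\sigma(x)$ and $t_2:=y+\sigma(y)$ lie in
$A^\sigma\cap\mathfrak{m}^2$. Write $t_i=\alpha_i+\beta_iw$ with
$\alpha_i,\beta_i\in C$. Then $\beta_iw\in\mathfrak{m}^2$, so $\beta_iw_1$ and
$\beta_iw_2$ are nonunits. Hence the linear system
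\[
     h_1=\beta_1(1+h_2w_2), \qquad h_2=\beta_2(1+h_1w_1)
\]
has a solution in $C$, and $h_iw_j\in\mathfrak{m}$ for $i,j\in\{1,2\}$. By the
choice of $h_1,h_2$, the elements
\begin{align*}
   \gamma_1 &:= (1+h_1w_1)\,t_2+h_2w+h_1w_3Y,\\
   \gamma_2 &:= (1+h_2w_2)\,t_1+h_1w+h_2w_3X,\\
   \gamma_3 &:= h_1w_1+h_2w_2
\end{align*}
lie in $C\cap\mathfrak{m}$. Put $L:=h_2x+h_1y$, $S':=\gamma_2+\gamma_3x$ and
$T':=\gamma_1+\gamma_3y$. Using $xt_1=x^2+X$ and $w=w_1x+yS$, and the
analogous identities for $y$, we find
\begin{equation} \label{traceeq}
     t_1\,(1+h_2S)=LS+S', \qquad t_2\,(1+h_1T)=LT+T'.
\end{equation}
It remains to show that $(\gamma_1,\gamma_2,\gamma_3)=h_3\,(w_1,w_2,w_3)$ for
some $h_3\in C$. As the $w_i$ have no common factor, it is enough to prove
that the two vectors are proportional over the fraction field $K$ of $C$.

The invariance of $w$ means that $t_1T+t_2S+w_3t_1t_2=0$. We multiply this by
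$(1+h_2S)(1+h_1T)$ and substitute \eqref{traceeq}. With the help of the
identity $h_2S+h_1T=\gamma_3+w_3L$, the result simplifies to
\begin{equation} \label{tensoreq}
    c\,ST+(1+\gamma_3)(ST'+S'T)+w_3\,S'T'=0, \qquad
    c:=h_1\gamma_1+h_2\gamma_2.
\end{equation}
We may read this as a relation in $(K+Kx)\otimes_K(K+Ky)$. The determinant
$cw_3-(1+\gamma_3)^2$ of its coefficients is a unit. If $S,S'$ were linearly
independent over $K$, we would get $T=T'=0$. But then $w_3=\gamma_3=0$ and
$S,S'\in K$, which is absurd. So $S,S'$ are dependent, and likewise $T,T'$:
\[
     w_2\gamma_3=w_3\gamma_2, \qquad w_1\gamma_3=w_3\gamma_1.
\]
If $w_3\neq 0$ we are done. If $w_3=0$ then $\gamma_3=0$, i.e.\
$h_1w_1=h_2w_2$. In this case \eqref{tensoreq} becomes
$(1+h_1w_1)(w_1\gamma_2+w_2\gamma_1)=0$, and we are done as well.
\Endproof

\subsection{Lifting the coefficients}

In characteristic zero the relation $w_1h_1+w_2h_2+w_3h_3=0$ has to be
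replaced by $w_1h_1+w_2h_2+w_3h_3=2$. To solve the latter equation we first
deform in characteristic $p$, a device used by Pop \cite{Pop} for curves. We
then apply a variant of Tougeron's implicit function theorem.

\begin{lem} \label{quadriclem}
  Let $\mathbf{w},\mathbf{h}\in C^3$ satisfy $\mathbf{w}\cdot\mathbf{h}=0$,
  and suppose that the entries of $\mathbf{w}$ have no common factor. Then
  there are a finite extension $R$ of $W(k)$ and lifts
  $\tilde{\mathbf{w}},\tilde{\mathbf{h}}\in R[[X,Y]]^3$ with
  $\tilde{\mathbf{w}}\cdot\tilde{\mathbf{h}}=2$.
\end{lem}

\proof The kernel of $\mathbf{w}:C^3\to C$ is reflexive, hence free of rank
two. Let $U,V$ be a basis. The kernel is saturated, so the entries of the cross
product $U\times V$ have no common factor. After scaling $U$ by a unit we
therefore have
\[
     \mathbf{w}=U\times V, \qquad \mathbf{h}=fU+gV, \qquad f,g\in C.
\]

The scheme $Z:={\rm Spec}\,C[[\epsilon]][1/\epsilon]$ is noetherian of
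dimension two. We modify the entries of $U$ and $V$, and then $f$, one at a
time, by adding elements of $k\epsilon$. Each of the following requirements
excludes only finitely many choices.
\begin{itemize}
\item We make $U_3\neq 0$. We then make $U_2$ nonzero at the generic points of
  the divisor $U_3=0$, and $U_1$ nonzero at the finitely many points where
  $U_2=U_3=0$. Now $U$ has no zero on $Z$.
\item We make $V_3$ nonzero at the generic points of the divisor $U_3=0$. We
  then modify $V_2$ so that $U_2V_3-U_3V_2\neq 0$. Next we modify $V_1$ so
  that $U_3V_1-U_1V_3$ is nonzero at those generic points of the divisor
  $U_2V_3=U_3V_2$ where $U_3\neq 0$. Now $U\times V$ has finitely many zeros.
\item At each of these zeros we have $V=\lambda U$, with $\lambda$ in the
  residue field. We modify $f$ so that $f+\lambda g\neq 0$ there.
\end{itemize}
The new vectors $U\times V$ and $fU+gV$ are orthogonal, reduce to
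$\mathbf{w},\mathbf{h}$ modulo $\epsilon$, and have no common zero on $Z$.
Their entries therefore generate an ideal of $C[[\epsilon]]$ which contains a
power $\epsilon^N$.

Let $R:=W(k)[\pi]$, with $\pi^{2N+1}=2$. Then
$R/(2)=k[\epsilon]/(\epsilon^{2N+1})$. We reduce the two vectors modulo
$\epsilon^{2N+1}$ and lift them to $\mathbf{w}',\mathbf{h}'\in R[[X,Y]]^3$.
The product $\mathbf{w}'\cdot\mathbf{h}'$ is divisible by $2$. The ideal
generated by the entries contains $\pi^N$ times a unit, so
$\mathbf{w}'\cdot\mathbf{a}+\mathbf{h}'\cdot\mathbf{b}=\pi^N$ for suitable
$\mathbf{a},\mathbf{b}\in R[[X,Y]]^3$. Put
\[
    \tilde{\mathbf{w}}:=\mathbf{w}'+\pi^N\mu\,\mathbf{b}, \qquad
    \tilde{\mathbf{h}}:=\mathbf{h}'+\pi^N\mu\,\mathbf{a}.
\]
The condition $\tilde{\mathbf{w}}\cdot\tilde{\mathbf{h}}=2$ becomes
\[
    \mu+(\mathbf{a}\cdot\mathbf{b})\,\mu^2
       =\pi^{-2N}(2-\mathbf{w}'\cdot\mathbf{h}').
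\]
The right hand side is divisible by $\pi$, so Hensel's lemma gives a solution
$\mu\in\pi R[[X,Y]]$.
\Endproof

\begin{thm} \label{invthm}
  If $k$ has characteristic $2$, then every involution of $k[[x,y]]$ has a
  lift.
\end{thm}

\proof We may assume that $\sigma$ is given by Proposition \ref{normalprop}.
By Lemma \ref{quadriclem} we can lift the $w_i$ and $h_i$ to elements of
$R[[X,Y]]$, denoted by the same letters, such that $\sum w_ih_i=2$. Let
$B:=R[[X,Y,x,y]]$, with four independent variables, and define $S,T\in B$ by
the same formulas as before. The expressions \eqref{normaleq} lie in the
maximal ideal of $B$. So they define an $R[[X,Y]]$-endomorphism $\st$ of $B$,
which is compatible with $\sigma$ under the natural map $B\to A$.

We claim that $\st^2=1$. We have $w_3(h_3-h_2x-h_1y)=2-h_2S-h_1T$, and
therefore
\[
    \st(S)=-S\,\frac{1-h_1T}{1-h_2S}, \qquad
    \st(T)=-T\,\frac{1-h_2S}{1-h_1T}.
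\]
Hence $\nu:=ST$ is invariant, and $\st(S)=(h_1\nu-S)/(1-h_2S)$. This is a
fractional linear transformation with invariant coefficients, trace zero and
unit determinant. So $\st^2$ fixes $S$, and similarly $T$. If $w_3\neq 0$ it
follows that $\st^2$ fixes $x$ and $y$. The same computation is valid with
generic coefficients, over the domain $\mathbb{Z}[w_i,h_i]/(\sum w_ih_i-2)$,
after inverting $1-h_2S$, $1-h_1T$ and $1-h_1h_2\nu$. By specialization, the
claim also holds if $w_3=0$.

The elements $X-x\,\st(x)$ and $Y-y\,\st(y)$ are invariant under $\st$. Their
Jacobian matrix with respect to $X,Y$ is the identity modulo $(x,y)$. The
quotient of $B$ by these two elements is thus $R[[x,y]]$, and the map $B\to A$
identifies its reduction with $A$. The involution induced by $\st$ on this
quotient is a lift of $\sigma$.
\Endproof

\end{document}
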